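\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper, margin=2.7cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{A short proof of the thresholds for monomorphism and dimorphism
under horizontal gene transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When do selection and horizontal gene transfer maintain one dominant trait
in a population, and when do they maintain two? G\'arriz, L\'eculier and
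Mirrahimi found the exact ranges of parameters for a model with quadratic
selection, under an additional hypothesis on the transfer kernel in the
dimorphic case.

We give a short, self-contained proof of their theorem which does not need
that hypothesis. It rests on one identity: the fitness of the dimorphic
candidate is a weighted difference of a fixed non-negative function and its
mirror image. Stability is therefore a single inequality on the ratio of the
two subpopulations, and this gives a formula for the second threshold. We
also show that below this threshold there is no other evolutionary stable
strategy, whatever its support.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Model and biological motivations}

A plasmid can spread through a bacterial population by passing from cell to
cell, even when it slows the reproduction of its hosts. Transfer and
selection then push the population in opposite directions. In \cite{GLM},
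the balance between them is described by the equation
\begin{equation}\label{eq:model}
-\e^2 n_\e''(z)=(1-gz^2-\rho_\e)\,n_\e(z)
+\tau\, n_\e(z)\int_\R \frac{n_\e(y)}{\rho_\e}H(z-y)\dd y,
\qquad \rho_\e=\int_\R n_\e(y)\dd y .
\end{equation}
The unknown $n_\e$ is the density of individuals with trait $z\in\R$. The
parameters $\e$, $g$ and $\tau$ measure mutation, selection and transfer,
and $H(z-y)$ is the net flux from trait $y$ to trait $z$.

For $\tau<1$, it is shown in \cite[Theorem 1.3 and Proposition 1.5]{GLM} that
$n_\e$ converges, along subsequences as $\e\to0$, to an evolutionary stable
strategy (see Definition \ref{def:ESS}). The main theorem of that paper,
\cite[Theorem 1.6]{GLM}, determines all such strategies with one or two
traits. That theorem is our subject. Neither its statement nor its proof
involves $\e$.

\subsection{State of the art}

The model descends from the individual based process of \cite{BCFMT}.
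Stochastic and deterministic versions were compared numerically in
\cite{Calvez}, and cyclic behavior with finitely many traits was analyzed in
\cite{CMT}. Polymorphic steady states were found in \cite{GLM}. The
time-dependent problem in the monomorphic range was then treated in
\cite{GM}, which takes the first threshold from \cite{GLM}. We know of no
proof of the classification other than that of \cite{GLM}. Our statement
numbers and comparisons refer to the first arXiv version of that paper; we
have not checked them against the journal version.

Related problems occur in the theory of contests. For instance, Ewerhart and
Sun \cite{ES} prove that the symmetric Hirshleifer contest, which has a
logistic kernel and a linear cost, has a unique equilibrium, and that its
support is finite.

\subsection{Assumptions}

We fix $g>0$ and $\tau\ge0$, and we set
\[
\mu=\frac{\tau}{2g}.
\]
The kernel satisfies the standing hypothesis of \cite{GLM}, and nothing more:
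\begin{equation}\label{H1}\tag{H1}
\begin{aligned}
(1)\quad & H\in C^3(\R)\text{ is odd and increasing, with limits $\pm1$ at $\pm\infty$;}\\
(2)\quad & H'(0)=1,\text{ and }H''<0\text{ on }(0,\infty);\\
(3)\quad & \text{for some }z_H>0,\ H'''\le0\text{ on }[0,z_H]
           \text{ and }H'''>0\text{ on }(z_H,\infty).
\end{aligned}
\end{equation}
An example is $H=\tanh$. Note that $H'$ is even, that $H''(0)=0$, and that
$H'(s)<1$ and $H(s)<s$ for $s>0$.

\begin{dfn}[\cite{GLM}]\label{def:ESS}
Let $n=\rho p$, where $\rho>0$ and $p$ is a probability measure on $\R$. The
\emph{fitness} associated with $n$ is
\[
F(z)=1-gz^2-\rho+\tau\int_\R H(z-y)\dd p(y).
\]
We call $n$ an \emph{evolutionary stable strategy} (ESS) if $F\le 0$ on $\R$
and $F=0$ on $\supp n$. It is \emph{monomorphic} if its support has exactly
one point, and \emph{dimorphic} if its support has exactly two.
\end{dfn}

\subsection{Preliminary tools}

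The two lemmas below are proved in Section \ref{sec:prelim}.

\subsubsection{Removing the population size}

For a probability measure $p$, put
\[
f_p(z)=2\mu\int_\R H(z-y)\dd p(y)-z^2 .
\]
We call $p$ an \emph{equilibrium} if every point of $\supp p$ is a global
maximum point of $f_p$.

\begin{lem}\label{lem:mass}
An equilibrium $p$ has compact support, and $\max f_p=-\int z^2\dd p$. The
measure $\rho p$ is an ESS if and only if $p$ is an equilibrium and
$\rho=1-g\int z^2\dd p>0$.
\end{lem}

\subsubsection{An auxiliary function}

\begin{lem}\label{lem:P}
The equation $2H(s)=s(1+H'(s))$ has exactly one positive solution $d$. Set
\[
\mu_1=\frac{d}{1-H'(d)},\qquad P(s)=s^2-2\mu_1\big(s-H(s)\big),\qquad
r(s)=\frac{P(d-s)}{P(s)} .
\]
Then $P$ vanishes at $0$ and $d$ and is positive everywhere else. The ratio
$r$ extends continuously to $\R$, where it attains a maximum $M>1$.
\end{lem}

\subsection{Main results}

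With the notation of Lemma \ref{lem:P}, define
\[
\mu_2=\mu_1\,\frac{M+1}{M-1},\qquad
S=\Big(\frac{\mu H(d)}{d}\Big)^2+\frac{d^2}{4}+\mu_1H(d),\qquad
\tau_2=\frac{2\mu}{S}.
\]
The constants $0<\mu_1<\mu_2<\infty$ depend only on $H$. The number $\tau_2$
depends only on $H$ and $\mu$, and it is positive when $\mu>0$.

\begin{thm}\label{thm:main}
Assume \eqref{H1}.
\begin{enumerate}
\item A monomorphic ESS exists if and only if $0\le\mu\le\mu_1$ and
$\tau<2/\mu$ (where $2/0=+\infty$). It is then unique, and equal to
$(1-\tau\mu/2)\,\delta_\mu$.
\item A dimorphic ESS exists if and only if $\mu_1<\mu\le\mu_2$ and
$\tau<\tau_2$. It is then unique, and equal to
$(1-\tau/\tau_2)(a\delta_{z_1}+b\delta_{z_2})$, where
\begin{equation}\label{eq:candidate}
z_1=\frac{\mu H(d)}{d}+\frac d2,\quad
z_2=\frac{\mu H(d)}{d}-\frac d2,\quad
a=\frac{\mu+\mu_1}{2\mu},\quad
b=\frac{\mu-\mu_1}{2\mu}.
\end{equation}
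\end{enumerate}
\end{thm}

This is \cite[Theorem 1.6]{GLM}, with the same constants (see Remark
\ref{rem:constants}) and without the additional hypothesis. Uniqueness here
is meant among strategies with the same number of traits. The same
computations give the following complement, which is not needed for the
theorem.

\begin{prp}\label{prp:unique}
Assume \eqref{H1} and $0\le\mu<\mu_2$. Then every ESS is monomorphic or
dimorphic. Hence there is exactly one ESS when the relevant condition on
$\tau$ in Theorem \ref{thm:main} holds, and none when it fails.
\end{prp}

\subsection{Comments and comparison with the previous results}

The proof in \cite{GLM} proceeds by continuation in $\mu$. Each threshold is
introduced as the first value at which the fitness acquires a new zero. One
must then identify $\mu_1$ from a tangency system, prove that $\mu_2>\mu_1$
and that $\mu_2<\infty$, and show that stability, once lost, never returns.
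In the dimorphic case this last step is where the additional hypothesis
enters. It requires $F/g$, evaluated at the third zero that appears for
$\mu=\mu_2$, to have a positive derivative in $\mu$ for all $\mu\ge\mu_2$.
It is checked there numerically for $H=\tanh$.

We use no continuation. The new ingredient is that, in the coordinate
$s=z_1-z$ attached to the population, the fitness of the dimorphic candidate
is
\[
F(z_1-s)=-\frac{g\mu}{\mu_1}\,\big[\,a\,P(s)-b\,P(d-s)\,\big],
\]
where $P$ does not depend on $\mu$. So $F\le0$ if and only if $a/b\ge M$.
This one inequality replaces the definition of $\mu_2$ by continuation, the
two arguments that locate it, and the additional hypothesis. The same
function $P$ settles the monomorphic case in one line.

Several ingredients come from \cite{GLM}, and we prove them again: the
equation for $d$ and the convexity argument for its function $G$, the first
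order conditions leading to \eqref{eq:candidate}, and the cancellation of the
transfer term upon integration. Proposition \ref{prp:unique} uses the
classical exchange argument for optimal strategies of a zero-sum game
\cite{vNM}. The question it answers is raised after \cite[Theorem 1.6]{GLM};
for $\mu\le\mu_1$, monomorphism of the stationary solutions is attributed in
\cite{GM} to \cite{GLM}, and we claim no novelty in that range.

\subsection{Organization of the article}

Section \ref{sec:prelim} contains the proofs of the two lemmas. Theorem
\ref{thm:main} is proved in Sections \ref{sec:mono} and \ref{sec:di}, and
Proposition \ref{prp:unique} in Section \ref{sec:other}.

\section{The preliminary lemmas}\label{sec:prelim}

\subsection{The proof of Lemma \ref{lem:mass}}

The function $f_p$ is continuous and tends to $-\infty$ at $\pm\infty$, so an
equilibrium has compact support. Since $H$ is odd,
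$\iint H(z-y)\dd p(y)\dd p(z)=0$. For an equilibrium we thus have
$\max f_p=\int f_p\dd p=-\int z^2\dd p$. Finally $F=1-\rho+gf_p$, so $\rho p$
is an ESS exactly when $p$ is an equilibrium and $\rho=1+g\max f_p>0$. \qed

\subsection{The proof of Lemma \ref{lem:P}}

Let $G(s)=2H(s)-s(1+H'(s))$. Then $G(0)=G'(0)=0$ and $G''(s)=-sH'''(s)$. For
$0<s\le z_H$, the function $H'''$ is non-positive on $[0,s]$, and it is not
identically zero there because $H''(s)<H''(0)$. Hence $G'>0$ and $G>0$ on
$(0,z_H]$. On $[z_H,\infty)$, $G$ is strictly concave and $G(s)\le2-s$. So
$G$ has exactly one positive zero $d$, where it changes sign from $+$ to $-$,
and $G'(d)<0$.

For $s\neq0$, write
\[
P(s)=s^2\big(1-\mu_1Q(s)\big),\qquad Q(s)=\frac{2(s-H(s))}{s^2},\qquad
Q'(s)=\frac{2G(s)}{s^3}.
\]
The function $Q$ is negative on $(-\infty,0)$ and positive on $(0,\infty)$.
By the sign of $G$, its only global maximum point is $d$, and $Q''(d)<0$. The
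relation $G(d)=0$ gives $Q(d)=(1-H'(d))/d=1/\mu_1$. Therefore $P\geq0$, with
equality only at $0$ and $d$, and
\[
0<-\mu_1d^2Q''(d)=P''(d)=2+2\mu_1H''(d)<2=P''(0).
\]
Thus $P(s)$ and $P(d-s)$ have the same two zeros, both of order exactly two,
and $r$ extends continuously to $\R$. Since $r(d)=P''(0)/P''(d)>1$ and
$r(s)\to1$ as $|s|\to\infty$, it attains a maximum $M>1$. \qed

\section{The evolutionary stable strategies}

By Lemma \ref{lem:mass}, it suffices to find the equilibria $p$ with one or
two atoms and to compute their second moments. We write $f=f_p$.

\subsection{The monomorphic case}\label{sec:mono}

If $p=\delta_{z_0}$ is an equilibrium, then $0=f'(z_0)=2\mu-2z_0$, so
$z_0=\mu$. For $p=\delta_\mu$ we have
\begin{equation}\label{eq:mono}
f(\mu)-f(\mu-s)=s^2-2\mu\big(s-H(s)\big)
=\frac{\mu}{\mu_1}P(s)+\Big(1-\frac{\mu}{\mu_1}\Big)s^2 .
\end{equation}
This is non-negative for all $s$ if $\mu\le\mu_1$, and negative at $s=d$ if
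$\mu>\mu_1$. So $\delta_\mu$ is an equilibrium if and only if $\mu\le\mu_1$.
The corresponding size $\rho=1-g\mu^2=1-\tau\mu/2$ is positive if and only if
$\tau<2/\mu$. This proves the first part of Theorem \ref{thm:main}. \qed

\subsection{The dimorphic case}\label{sec:di}

Let $p=a\delta_{z_1}+b\delta_{z_2}$, with $a,b>0$, $a+b=1$ and
$\ell=z_1-z_2>0$, so that
\[
f(z)=2\mu\big[aH(z-z_1)+bH(z-z_2)\big]-z^2 .
\]

\noindent\emph{Step 1: the candidate.} An equilibrium satisfies
$f'(z_1)=f'(z_2)=0$ and $f(z_1)=f(z_2)$, that is,
\begin{equation}\label{eq:foc}
z_1=\mu\big(a+bH'(\ell)\big),\qquad z_2=\mu\big(b+aH'(\ell)\big),\qquad
\ell\,(z_1+z_2)=2\mu H(\ell).
\end{equation}
The sum and the difference of the first two equations are
\[
z_1+z_2=\mu\big(1+H'(\ell)\big),\qquad \ell=\mu(a-b)\big(1-H'(\ell)\big).
\]
In particular $\mu>0$, and the third equation becomes
$\ell(1+H'(\ell))=2H(\ell)$. By Lemma \ref{lem:P}, the system \eqref{eq:foc}
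is thus equivalent to
\[
\ell=d,\qquad z_1+z_2=\frac{2\mu H(d)}{d},\qquad \mu(a-b)=\mu_1 ,
\]
which is \eqref{eq:candidate}. The requirement $b>0$ means $\mu>\mu_1$. From
now on $\mu>\mu_1$, and $p$ is given by \eqref{eq:candidate}.

\medskip
\noindent\emph{Step 2: stability.} For every $z\in\R$,
\begin{equation}\label{eq:key}
f(z_1)-f(z)=\frac{\mu}{\mu_1}\big[\,a\,P(z_1-z)-b\,P(z-z_2)\,\big].
\end{equation}
Indeed, the two sides have the same terms in $H(z-z_1)$ and $H(z-z_2)$,
because $H$ is odd. They have the same term in $z^2$, because
$\mu(a-b)=\mu_1$. Their difference is therefore affine. It vanishes at $z_1$
and at $z_2$, because $f(z_1)=f(z_2)$ and $P(0)=P(d)=0$, so it is zero.

With $s=z_1-z$, the identity reads
\begin{equation}\label{eq:di}
f(z_1)-f(z_1-s)=\frac{\mu}{\mu_1}\,P(s)\,\big(a-b\,r(s)\big).
\end{equation}
Since $P>0$ outside $\{0,d\}$ and $r$ is continuous, $p$ is an equilibrium if
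and only if
\[
M\le\frac ab=\frac{\mu+\mu_1}{\mu-\mu_1},\qquad\text{that is,}\qquad
\mu\le\mu_2 .
\]

\noindent\emph{Step 3: the population size.} By \eqref{eq:candidate},
$az_1^2+bz_2^2=S$. So $\rho=1-gS=1-\tau/\tau_2$, which is positive if and
only if $\tau<\tau_2$. The proof of Theorem \ref{thm:main} is complete. \qed

\begin{rem}\label{rem:constants}
The constants $d$ and $\mu_1$ are the $d_1$ and $\mu_1$ of \cite{GLM}. So is
$\tau_2$, because $S=z_1^2-(\mu-\mu_1)H(d)$. The second threshold is defined
there as the infimum of the $\mu\ge\mu_1$ for which \eqref{eq:di} has at
least three zeros. For $\mu_1\le\mu<\mu_2$ the only zeros are $0$ and $d$.
For $\mu>\mu_2$, the factor $a-br$ is negative somewhere and positive near
$\pm\infty$, so it vanishes at least twice. It does not vanish at $0$, since
$r(0)=1/r(d)<1$, so there is a third zero. The two definitions of $\mu_2$
therefore agree.

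As a numerical check, $H=\tanh$ gives $d\approx1.606$, $\mu_1\approx1.887$
and $M\approx r(2.61)\approx2.755$. Hence $\mu_2\approx4.037$, the value
reported in \cite{GLM}.
\end{rem}

\subsection{Other supports. Proof of Proposition \ref{prp:unique}}
\label{sec:other}

Let $\mu<\mu_2$, and let $p$ be the equilibrium with one or two atoms found
above. By \eqref{eq:mono} or \eqref{eq:di}, $f_p$ has at most two global
maximum points. Let $q$ be any equilibrium. Lemma \ref{lem:mass} gives
\[
\int_\R(\max f_p-f_p)\dd q
=\int_\R z^2\dd q-\int_\R z^2\dd p-2\mu\iint H(z-y)\dd p(y)\dd q(z).
\]
The left-hand side is non-negative. The right-hand side changes sign when $p$
and $q$ are exchanged, and it remains non-negative because $q$ is also an
equilibrium. It is therefore zero, and $q$ is carried by the maximum points
of $f_p$. So $\supp q$ has at most two points, and Lemma \ref{lem:mass} and
Theorem \ref{thm:main} give the conclusion. \qed

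\medskip
At $\mu=\mu_2$, $f_p$ may have more than two maximum points. Theorem
\ref{thm:main} covers this value, but we make no claim there about strategies
with larger support.

\end{document}
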